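\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\sMod}{s\mathcal{M}od(R)}
\newcommand{\Lin}[1]{\infty\text{-}\mathcal{C}at(#1)}
\newcommand{\Cd}[1]{\mathcal{C}_{\mathrm{d}}(#1)}
\newcommand{\atom}[1]{\langle #1\rangle}
\newcommand{\gp}{\mathrm{gp}}
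\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\supp}{supp}

\title[A Dold--Kan theorem for semirings]
{Linear strict \texorpdfstring{$\infty$}{infinity}-categories model simplicial semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Dold--Kan theorem without subtraction. For every semiring $R$, strict $\infty$-categories internal to $R$-semimodules form a proper combinatorial model category which is Quillen equivalent, by means of the Street nerve, to simplicial $R$-semimodules. If $R$ is additively cancellative, the same holds for chain complexes equipped with positive cones. In particular, both structures model simplicial commutative monoids, whereas commutative monoids in strict $n$-categories do not, for any finite~$n$. We first give a general criterion for a nerve with values in simplicial semimodules to yield a Quillen equivalence. We then verify it by computing lax pushouts and showing that the Street nerve takes them to bar constructions.
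\end{abstract}

\subjclass[2020]{16Y60, 18G31, 18N30, 18N40, 18N50, 55U10, 55U15}
\keywords{Dold--Kan correspondence, semirings, simplicial commutative monoids, strict $\infty$-categories, directed complexes, Street's nerve}

\maketitle

\section*{Introduction}

The theorem of Dold~\cite{Dold} and Kan~\cite{KanFunctors} identifies simplicial modules over a ring with chain complexes in non-negative degrees. These are in turn the same thing as strict $\infty$-categories internal to modules (see Bourn~\cite{Bourn}), and from this point of view the functor from complexes to simplicial modules is the nerve defined by Street~\cite{Street}.

Over a semiring $R$, simplicial semimodules still form a model category~\cite{QuillenHA}, but a differential can no longer be written as an alternating sum of faces. For this reason Durov~\cite[\S8]{Durov} builds the derived categories of his generalised rings directly on simplicial objects. The resulting theory is far from abelian: for $R=\N$, the free object on a simplicial set is the disjoint union of its symmetric powers. The problem of finding a substitute for chain complexes in the absence of subtraction has been approached in several ways. Flores~\cite{Flores} obtains a Dold--Kan adjunction for pointed sets acted on by a monoid, and Connes and Consani~\cite{ConnesConsani} develop a homological algebra over the Boolean semifield. More recently, Heine~\cite{Heine} has proved a categorical Dold--Kan correspondence, which compares stratified simplicial commutative monoids with strictly commutative monoids in \emph{weak} $(\infty,\infty)$-categories. The classical statement itself, in its formulation by strict $\infty$-categories and the Street nerve, makes sense over any semiring. It cannot be an equivalence of categories in general, as two consecutive edges of a nerve always have a composite. To our knowledge, it was not known whether it is an equivalence of homotopy theories, even for $R=\N$.

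The non-linear version of this question is now settled. Thomason~\cite{Thomason} constructed a Quillen equivalence between small categories and simplicial sets. For strict $n$-categories, $1\le n\le\infty$, Ara and Maltsiniotis~\cite{nThomason} reduced the analogous statement to two conditions and proved one of them~\cite{e}. Gagna~\cite{Gagna} showed that the Street nerve is an equivalence on homotopy categories, and the model structures were recently obtained in~\cite{OpenAI}.

In this paper we answer the question for every semiring $R$. We show that strict $\infty$-categories internal to $R$-semimodules carry a proper combinatorial model structure whose weak equivalences are detected by the Street nerve, and that it is Quillen equivalent to simplicial $R$-semimodules (Theorem~\ref{thm:main}). When $R$ embeds in a ring, one can use ordinary chain complexes instead, provided that one records which chains are positive (Theorem~\ref{thm:complexes}). The linear situation differs from the non-linear one in an essential way: for $R=\N$, and whenever $R$ maps to a non-zero ring, strict $n$-categories do not suffice for any finite $n$ (Theorem~\ref{thm:finite}).

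As in~\cite{Thomason,FritschLatch,nThomason,Gagna}, the point is to control the unit of the adjunction on subdivided objects. These are built by attaching cones, and so we are led to study lax pushouts. We extend Steiner's freeness theorem~\cite{Steiner} to complexes without augmentation, and deduce that a lax pushout of linear $\infty$-categories is given by an explicit finite \emph{limit}, with no cancellation hypothesis. This is a strict counterpart of a phenomenon found by Masuda for categorical spectra~\cite{Masuda}. We then adapt a bisimplicial argument of Ara and Maltsiniotis~\cite{nerves}, which goes back in dimension~$2$ to Bullejos and Cegarra~\cite{BullejosCegarra}, to identify the nerve of a lax pushout with a two-sided bar construction.

We use the following conventions. We fix a unital semiring $R$, not necessarily commutative, and \emph{semimodule} means left $R$-semimodule. Finite sums and finite products of semimodules agree and are written $\oplus$. The group completion of a commutative monoid $M$ is written $M^\gp$, and we call $R$ \emph{cancellative} if the map from $R$ to the ring $R^\gp$ is injective. From now on $\infty$-categories are strict. We identify a cell with its identities, we write $s_r$ and $t_r$ for the $r$-source and the $r$-target, and we compose in diagrammatic order, so that $x\ast_r y$ is defined when $t_rx=s_ry$.

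\section{Preliminaries on simplicial semimodules}

\begin{paragr}
We write $\sMod$ for the category of simplicial semimodules and $R[X]$ for the free one on a simplicial set $X$. By~\cite[II.4, Theorem~4]{QuillenHA}, $\sMod$ is a model category whose weak equivalences and fibrations are those of the underlying simplicial sets. It is right proper, and it is cofibrantly generated by the images under $R[-]$ of the boundary and horn inclusions. Weak equivalences are stable under finite direct sums and filtered colimits. We shall often use the \emph{diagonal lemma}: a map of bisimplicial sets which is a weak equivalence for each fixed value of one of the indices induces a weak equivalence of diagonals~\cite[Chapter~IV]{GoerssJardine}.
\end{paragr}

\begin{paragr}\label{par:bar}
The \emph{bar construction} of a span of semimodules $X\xleftarrow{f}Y\xrightarrow{g}X'$ is the simplicial semimodule
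\[
\B_p(X,Y,X')=X\oplus Y^p\oplus X' .
\]
On an element $(x,y_1,\dots,y_p,x')$, the face $d_0$ deletes $y_1$ and adds $gy_1$ to $x'$, the face $d_p$ deletes $y_p$ and adds $fy_p$ to $x$, an inner face $d_i$ replaces $y_i,y_{i+1}$ by their sum, and the degeneracies insert a zero.

For a span of simplicial semimodules, we write $\B(X,Y,X')$ for the diagonal of the resulting bisimplicial object. By the diagonal lemma, $\B$ preserves weak equivalences of spans. Summing the coordinates gives a morphism to the pushout $X\oplus_YX'$. We call a commutative square under this span, with last vertex $W$, \emph{homotopy cocartesian} if $\B(X,Y,X')\to W$ is a weak equivalence. This property is invariant under weak equivalences of squares.
\end{paragr}

\begin{lemma}\label{lemma:split}
If one leg of a span in $\sMod$ is in each degree the inclusion of a direct summand, then its pushout square is homotopy cocartesian.
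\end{lemma}

\begin{proof}
Say $X_q=V\oplus Y_q$. Then $\B_\bullet(X_q,Y_q,X'_q)=V\oplus\B_\bullet(Y_q,Y_q,X'_q)$, and the augmentation to $V\oplus X'_q$ has an extra degeneracy. We conclude by the diagonal lemma.
\end{proof}

\begin{paragr}\label{par:conical}
A \emph{finite complex} is a simplicial subset $P$ of some standard simplex $\Delta_n$. Its \emph{cone} is the join $P^\triangleleft=\Delta_0\star P$. A morphism of simplicial sets is \emph{conical} if it is a finite composite of pushouts of inclusions $P\to P^\triangleleft$, with $P$ a finite complex.

Suppose that a vertex $v$ of a finite complex $Y$ comes first in every simplex containing it. Then $Y$ is obtained from the subcomplex $Y\smallsetminus v$ by attaching the cone on the link of $v$. Every non-empty finite complex has such a vertex. By removing minimal elements one at a time, we also see that the inclusion of an upward closed subset in a finite poset has a conical nerve.
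\end{paragr}

\begin{paragr}\label{par:sd}
Let $\Sd\dashv\Ex$ be Kan's subdivision adjunction. Recall that $\Ex$ preserves fibrations and receives a natural weak equivalence from the identity~\cite[III.4]{GoerssJardine}. It will be convenient to use the conjugate adjunction
\[
\sd X=\Sd(X^\op)^\op,\qquad \ex X=\Ex(X^\op)^\op,
\]
which has the same properties. For $A\subset\Delta_n$, the simplicial set $\sd A$ is the nerve of the set of faces of $A$ ordered by reverse inclusion. Hence $\sd A\to\sd\Delta_n$ is conical.

As $\ex$ preserves products, it lifts to $\sMod$, where it has a left adjoint $\sd_R$ with $\sd_RR[X]=R[\sd X]$. The lifted functor is right Quillen and is naturally weakly equivalent to the identity. It is therefore a right Quillen equivalence preserving all weak equivalences, so that the unit $M\to\ex\sd_RM$ is a weak equivalence whenever $M$ is cofibrant.
\end{paragr}

\section{An abstract Dold--Kan theorem}

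\begin{paragr}\label{par:setting}
Throughout this section, $\cC$ is a locally presentable category with a zero object and $N\colon\cC\to\sMod$ is a functor preserving limits and filtered colimits. We denote its left adjoint by $F$, and we abbreviate $F(R[X])$ to $FX$ for a simplicial set $X$. The \emph{weak equivalences} of $\cC$ are the morphisms $u$ such that $Nu$ is a weak equivalence, and its \emph{fibrations} are those such that $\ex Nu$ is a fibration.

We say that $N$ satisfies the \emph{cone condition} if, for every finite complex $P$:
\begin{enumerate}
\item[(C1)] the unit $R[P^\triangleleft]\to NF(P^\triangleleft)$ is a weak equivalence;
\item[(C2)] $N$ takes every pushout square along $FP\to F(P^\triangleleft)$ to a homotopy cocartesian square.
\end{enumerate}
\end{paragr}

\begin{lemma}\label{lemma:attach}
Suppose that $N$ satisfies the cone condition.
\begin{enumerate}
\item[(a)] The unit $R[P]\to NFP$ is a weak equivalence for every finite complex $P$.
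\item[(b)] Let $X\to Y$ be conical and let $R[X]\to M\to NK$ be morphisms, the second being a weak equivalence. Then
\[
M\oplus_{R[X]}R[Y]\longrightarrow N(K\amalg_{FX}FY)
\]
is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) holds for some $P$, and let us prove (b) for $P\to P^\triangleleft$. Consider the commutative square
\[
\begin{tikzcd}
\B(R[P^\triangleleft],R[P],M)\ar[r]\ar[d] & \B(NF(P^\triangleleft),NFP,NK)\ar[d]\\
M\oplus_{R[P]}R[P^\triangleleft]\ar[r] & N(K\amalg_{FP}F(P^\triangleleft)) .
\end{tikzcd}
\]
The top arrow is a weak equivalence by (C1) and our assumptions, the left one by Lemma~\ref{lemma:split}, and the right one by (C2). Hence so is the bottom one.

We now prove (a) by induction on the number of vertices. It holds for the empty complex since $N(0)=0$. A non-empty finite complex $Y$ is obtained from $Y\smallsetminus v$ by attaching the cone on a complex with fewer vertices, and we apply what precedes to $M=R[Y\smallsetminus v]$ and $K=F(Y\smallsetminus v)$. Thus (b) holds for all the inclusions $P\to P^\triangleleft$. It passes to their pushouts and to finite composites.
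\end{proof}

\begin{thm}[Abstract Dold--Kan Theorem]\label{thm:abstract}
If $N$ satisfies the cone condition, then the above weak equivalences and fibrations make $\cC$ a proper combinatorial model category, and
\[
F\sd_R\colon\sMod\rightleftarrows\cC\colon\ex N
\]
is a Quillen equivalence. In particular, $N$ induces an equivalence of homotopy categories.
\end{thm}

\begin{proof}
By Kan's transfer theorem~\cite[Theorem~11.3.2]{Hirschhorn}, the model structure exists and is cofibrantly generated as soon as the transfinite composites of pushouts of the morphisms $F\sd\Lambda^k_n\to F\sd\Delta_n$ are weak equivalences. Since $N$ preserves filtered colimits, it suffices to treat one pushout $K\to K'$. Its nerve factors as
\[
NK\longrightarrow NK\oplus_{R[\sd\Lambda^k_n]}R[\sd\Delta_n]\longrightarrow NK' .
\]
The first arrow is a trivial cofibration and the second is a weak equivalence by Lemma~\ref{lemma:attach}(b).

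Right properness is inherited from $\sMod$, as $\ex N$ preserves pullbacks. For left properness, let $K\to L$ be a weak equivalence and let $K'\to L'$ be obtained by attaching $F\sd\Delta_n$ along a morphism $F\sd\partial\Delta_n\to K$. By Lemma~\ref{lemma:attach}(b), the object $NK\oplus_{R[\sd\partial\Delta_n]}R[\sd\Delta_n]$ maps by compatible weak equivalences to $NK'$ and to $NL'$. So $K'\to L'$ is a weak equivalence. The case of an arbitrary cofibration follows by transfinite composition and retracts.

Finally, Lemma~\ref{lemma:attach}(b) and a transfinite induction show that $\sd_RM\to NF\sd_RM$ is a weak equivalence when $M$ is a cell complex, and hence when $M$ is cofibrant. By paragraph~\ref{par:sd}, the unit
\[
M\longrightarrow\ex\sd_RM\longrightarrow\ex NF\sd_RM
\]
is then a weak equivalence. As $\ex N$ preserves and reflects weak equivalences, the adjunction is a Quillen equivalence. The last assertion follows from the natural weak equivalence $N\to\ex N$.
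\end{proof}

\section{Steiner's theory without augmentation}

\begin{paragr}
An \emph{$R$-linear $\infty$-category} is an $\infty$-category internal to semimodules: its $n$-cells form a semimodule for each $n$, and sources, targets, identities and compositions are linear. These objects form a locally presentable category $\Lin R$ with a zero object. For $R=\N$ we get the commutative monoids in $\infty$-categories.

We shall regard the addition as one more composition, writing $x\ast_{-1}y=x+y$ and $s_{-1}x=t_{-1}x=0$, and calling $0$ the only $(-1)$-cell. The interchange laws then hold for all indices $\ge-1$.
\end{paragr}

\begin{paragr}
A \emph{directed complex} is a chain complex $T$ of abelian groups in non-negative degrees, with a submonoid of \emph{positive} chains in each degree. The differential is not required to preserve positivity, but morphisms are (cf.~\cite{Steiner,Grandis}). If $R$ is cancellative, a \emph{directed $R$-complex} is a complex of $R^\gp$-modules with an $R$-subsemimodule of positive chains in each degree. We obtain a locally presentable category $\Cd R$, and $\Cd\N$ is the category of directed complexes.

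Omitting the augmentation from Steiner's construction~\cite[\S2]{Steiner} gives a functor $\nu\colon\Cd R\to\Lin R$. A cell of $\nu T$ is a family $x=(x^0_j,x^1_j)_{j\ge0}$ of positive chains, almost all zero, with $x^\eps_j$ of degree $j$ and
\[
dx^0_{j+1}=dx^1_{j+1}=x^1_j-x^0_j .
\]
It is an $n$-cell if its entries vanish in degrees $>n$. The cell $s_rx$ (resp.\ $t_rx$) is the $r$-cell which agrees with $x$ in degrees $<r$ and has both entries equal to $x^0_r$ (resp.\ $x^1_r$) in degree $r$. Addition is entrywise, and $x\ast_ry=x+y-t_rx$.
\end{paragr}

\begin{paragr}\label{par:atoms}
A \emph{basis} of a directed complex is a graded basis of the underlying group which generates the positive chains as a monoid. A chain is then uniquely a difference $x=x_+-x_-$ of positive chains with disjoint supports. We call a directed complex \emph{loop-free} if it has a finite basis admitting a total order $\prec$ such that, for every basis element $b$,
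\[
a\prec b\ \text{ if } a\in\supp(db)_-,\qquad b\prec a\ \text{ if } a\in\supp(db)_+ .
\]
This is Steiner's strong loop-freeness. We write $\cT$ for the full subcategory of $\Cd\N$ formed by these complexes.

The \emph{atom} $\atom b$ of a basis element $b$ of degree $|b|=n$ is the unique $n$-cell of $\nu T$ with top entries $b$ whose two entries in each degree $j<n$ have disjoint supports. It is given by $\atom b^0_j=(d\atom b^0_{j+1})_-$ and $\atom b^1_j=(d\atom b^1_{j+1})_+$. A descending induction shows that, for $j<|b|$,
\begin{equation}\label{eq:order}
a\prec b\ \text{ if } a\in\supp\atom b^0_j,\qquad b\prec a\ \text{ if } a\in\supp\atom b^1_j .
\end{equation}

For $-1\le r<|b|$, we say that a cell is \emph{$r$-simple of type $b$} if it agrees with $\atom b$ in all degrees $>r$. Such a cell $x$ is determined by $b$ and $s_rx$, and also by $b$ and $t_rx$. If $r\ge0$, its \emph{residue}
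\[
x^0_r-\atom b^0_r=x^1_r-\atom b^1_r
\]
is positive, because $\atom b^0_r$ and $\atom b^1_r$ have disjoint supports.
\end{paragr}

The next two statements are additive versions of results of Steiner~\cite[\S\S5--6]{Steiner}, and we follow his method of decomposition. We fix $T$ in $\cT$ and an order $\prec$.

\begin{lemma}\label{lemma:decomposition}
Let $r\ge-1$ and $k\ge1$, and let $b_1\preceq\dots\preceq b_k$ be basis elements of degrees $>r$. A cell $x$ of $\nu T$ which agrees with $\sum_i\atom{b_i}$ in degrees $>r$ is uniquely a composite $x_1\ast_r\dots\ast_rx_k$, where $x_i$ is $r$-simple of type $b_i$.
\end{lemma}

\begin{proof}
This is clear for $r=-1$. For $r\ge0$, the cell $x_i$ has to agree with $\atom{b_i}$ in degrees $>r$ and with $x$ in degrees $<r$, and its entries in degree $r$ have to be $w_{i-1}$ and $w_i$, where
\[
w_i=x^0_r+\sum_{l\le i}\bigl(\atom{b_l}^1_r-\atom{b_l}^0_r\bigr).
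\]
These formulas define cells with composite $x$ provided that the $w_i$ are positive. By~\eqref{eq:order}, the coefficient of a basis element $a$ in $w_i-w_{i-1}$ is $\ge0$ when $b_i\prec a$ and $\le0$ when $a\prec b_i$. Its coefficient in $w_i$ is therefore at least the smaller of its coefficients in $w_0=x^0_r$ and $w_k=x^1_r$.
\end{proof}

\begin{thm}\label{thm:free}
The $\N$-linear $\infty$-category $\nu T$ is freely generated by its atoms. That is, for each $n\ge0$, the subobject $(\nu T)_{\le n}$ of $n$-cells is obtained from $(\nu T)_{\le n-1}$ by freely adjoining, in $\Lin\N$, one $n$-cell from $s_{n-1}\atom b$ to $t_{n-1}\atom b$ for each basis element $b$ of degree $n$.
\end{thm}

\begin{proof}
Let $A$ be this free extension and $\pi\colon A\to(\nu T)_{\le n}$ the canonical morphism. The morphism $(\nu T)_{\le n-1}\to A$ is injective, since its composite with $\pi$ is. We identify its source with its image, whose cells we call \emph{old}. Let $[b]$ denote the new generator if $|b|=n$ and the old cell $\atom b$ if $|b|<n$.

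For $-1\le r<|b|\le n$ we define a set $W_r(b)$ of cells of $A$. We put $W_{-1}(b)=\{[b]\}$, and for $r\ge0$ we let $W_r(b)$ consist of the composites
\[
u\ast_{r-1}x\ast_{r-1}v,\qquad x\in W_{r-1}(b),\quad u,v\text{ old $r$-cells}.
\]
The image under $\pi$ of such a cell is $r$-simple of type $b$. Its $j$-source and $j$-target are old for $j<n$, so that composability in these dimensions can be tested after applying $\pi$.

The set $W_r(b)$ is stable under $j$-composition with old $r$-cells, on either side, for $-1\le j<r$. For $j=r-1$ this is associativity. For $j<r-1$ it follows by induction on $r$ from the identity
\[
(u\ast_{r-1}x\ast_{r-1}v)\ast_jw=(u\ast_jw)\ast_{r-1}(x\ast_jt_{r-1}w)\ast_{r-1}(v\ast_jt_{r-1}w)
\]
and its analogue with $w$ on the left.

We prove the following assertions by induction on $r$, for $-1\le r<n$.
\begin{enumerate}
\item[($\mathrm A_r$)] The map $\pi$ is a bijection from $W_r(b)$ onto the set of $r$-simple cells of type~$b$.
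\item[($\mathrm B_r$)] A composite $x_1\ast_r\dots\ast_rx_k$, with $x_i\in W_r(b_i)$, is determined by its image under $\pi$ and the multiset $\{b_1,\dots,b_k\}$.
\end{enumerate}
For $r=-1$ the first is trivial and the second is the commutativity of addition. Let $r\ge0$.

\emph{Proof of} ($\mathrm A_r$). Let $z$ be $r$-simple of type $b$, and write its residue as a sum $c_1+\dots+c_m$ of basis elements. Lemma~\ref{lemma:decomposition}, applied at level $r-1$ to $b,c_1,\dots,c_m$ put in order, gives $z=u\ast_{r-1}z'\ast_{r-1}v$, where $u$ and $v$ are $r$-cells and $z'$ is $(r-1)$-simple of type $b$. By ($\mathrm A_{r-1}$), the cell $z$ lifts to $W_r(b)$.

Conversely, let $u\ast_{r-1}x\ast_{r-1}v$ be any lift. The entries of degree $r$ of $u$ and $v$ add up to the residue of $z$. By Lemma~\ref{lemma:decomposition} and ($\mathrm A_{r-1}$), each of $u$ and $v$ is either a unit for $\ast_{r-1}$ or an $(r-1)$-composite of elements of the sets $W_{r-1}(c_l)$. The lift is thus an $(r-1)$-composite with multiset of types $\{b,c_1,\dots,c_m\}$, and it is unique by ($\mathrm B_{r-1}$).

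\emph{Proof of} ($\mathrm B_r$). By ($\mathrm A_r$) and the uniqueness in Lemma~\ref{lemma:decomposition}, it suffices to rewrite any such composite with its types in increasing order. So let $x\in W_r(b)$ and $y\in W_r(c)$ be $r$-composable, with $c\prec b$. We have to exchange the two types.

Let $w=(\pi x)^1_r=(\pi y)^0_r$. The residues $w-\atom b^1_r$ and $w-\atom c^0_r$ are positive, and $\atom b^1_r$ and $\atom c^0_r$ have disjoint supports by~\eqref{eq:order}. Hence $\rho=w-\atom b^1_r-\atom c^0_r$ is positive. The cell $z=\pi(x\ast_ry)$ agrees with $\atom b+\atom c$ in degrees $>r$, and
\[
z^\eps_r=\atom b^\eps_r+\atom c^\eps_r+\rho\qquad(\eps=0,1).
\]
We may therefore apply Lemma~\ref{lemma:decomposition} at level $r-1$ to $b$, $c$ and the terms of $\rho$. Cutting the decomposition just after the factor of type $c$ and using ($\mathrm A_r$), we find $y'\in W_r(c)$ and $x'\in W_r(b)$ with $z=\pi(y'\ast_{r-1}x')$. By interchange, $y'\ast_{r-1}x'$ is equal to both sides of
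\[
(s_ry'\ast_{r-1}x')\ast_r(y'\ast_{r-1}t_rx')=(y'\ast_{r-1}s_rx')\ast_r(t_ry'\ast_{r-1}x').
\]
On the left, the first factor lies in $W_r(b)$ and has the same $r$-source as $x$, and the second lies in $W_r(c)$ and has the same $r$-target as $y$. By ($\mathrm A_r$) they are $x$ and $y$. The right-hand side is the required expression, with types $c,b$.

To conclude, consider the old cells together with the $(n-1)$-composites of elements of the sets $W_{n-1}(b)$, $|b|=n$. This collection is stable under sources, targets and $\ast_{n-1}$. It is stable under $\ast_j$ for $-1\le j<n-1$, by the formula
\[
x\ast_jy=(x\ast_js_{n-1}y)\ast_{n-1}(t_{n-1}x\ast_jy),
\]
interchange, and the stability of $W_{n-1}(b)$ proved above. As it contains the generators, it is the whole of $A$. The entry of degree $n$ of the image of such a composite is the sum of its types. So $\pi$ is injective by ($\mathrm B_{n-1}$), and it is surjective by Lemma~\ref{lemma:decomposition} and ($\mathrm A_{n-1}$).
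\end{proof}

\begin{paragr}\label{par:gluing}
A \emph{based subcomplex} is a subcomplex spanned by part of the basis. A \emph{gluing square} in $\cT$ is a commutative square
\[
\begin{tikzcd}
S\ar[r]\ar[d,hook] & S'\ar[d,hook]\\
T\ar[r,"\phi"] & T'
\end{tikzcd}
\]
where $S$ and $S'$ are based subcomplexes, $\phi$ maps the basis elements outside $S$ bijectively onto the basis elements outside $S'$, and $\phi\atom b=\atom{\phi b}$ for each basis element $b$ outside $S$. Such a square is a pushout of directed complexes.

The union of two based subcomplexes gives a gluing square. So does the quotient $T/S$ by a based subcomplex, with $S'=0$, since disjoint supports remain disjoint in the quotient. For a third example, let $D_n$ be the complex representing the $n$-cells of $\nu$. It has one basis element in degree $n$, and two in each lower degree; the latter span a subcomplex $\partial D_n$. If $b$ is a basis element of $T$ of maximal degree $n$, then $\atom b\colon D_n\to T$ defines a gluing square, in which $\partial D_n$ maps to the span of the other basis elements.

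For $K$ in $\Lin R$ and $T$ in $\cT$, we consider the semimodule
\[
K(T)=\Hom_{\Lin\N}(\nu T,K).
\]
\end{paragr}

\begin{prop}\label{prop:recognition}
The functor $K\mapsto K(-)$ is an equivalence from $\Lin R$ to the category of presheaves of semimodules on $\cT$ which vanish at $0$ and take gluing squares to pullbacks. If $R$ is cancellative and $K$ is a directed $R$-complex, then $(\nu K)(T)=\Hom_{\Cd\N}(T,K)$.
\end{prop}

\begin{proof}
Given a gluing square and compatible morphisms from $\nu T$ and $\nu S'$ to $K$, Theorem~\ref{thm:free} lets us define a morphism on $(\nu T')_{\le n}$ by induction on $n$. Indeed, each atom of $T'$ is either an atom of $S'$ or the image of a unique atom of $T$ outside $S$, so that its value is prescribed, with the correct source and target. The same theorem shows that this morphism has the required restrictions and is unique. Thus $K(-)$ takes gluing squares to pullbacks. It also shows that $K(D_n)$ is the semimodule of $n$-cells of $K$.

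Conversely, let $G$ be a presheaf as in the statement. It takes finite direct sums to products, so it is additive on morphisms. The complexes $D_n$ form a co-$\infty$-category in $\Cd\N$, since they represent $\nu$. The iterated pushouts of globes which occur in its operations and axioms are the chain complexes of globular pasting diagrams. These are loop-free~\cite{SteinerSimple}, and they are unions of their globes as based subcomplexes. Hence $G$ takes these pushouts to pullbacks, and the $G(D_n)$ form an $R$-linear $\infty$-category $K$.

An element $\xi$ of $G(T)$ defines a morphism $\nu T\to K$ by $x\mapsto x^*\xi$. The resulting natural map $G(T)\to K(T)$ is bijective for $T=0$ and $T=D_n$. By the third example in paragraph~\ref{par:gluing} and induction, first on the dimension and then on the number of basis elements, it is always bijective. So the two constructions are quasi-inverse. For the last assertion, take $G=\Hom(-,K)$.
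\end{proof}

\section{Lax pushouts of linear \texorpdfstring{$\infty$}{infinity}-categories}

\begin{paragr}\label{par:cyl}
The \emph{cylinder} of a span $\tau=(U\xleftarrow{f}V\xrightarrow{g}U')$ of directed complexes, or of directed $R$-complexes, is
\[
\Cyl\tau=U\oplus(e\otimes V)\oplus U',\qquad d(e\otimes t)=gt-ft-e\otimes dt,
\]
where $e$ has degree $1$ and a chain is positive when its three components are. If $\tau$ is a span in $\cT$, then $\Cyl\tau$ is in $\cT$: one lists the basis of $U$, then that of $e\otimes V$ in reverse order, and then that of $U'$. The new atoms are given by
\begin{equation}\label{eq:cylatoms}
\atom{e\otimes b}^0_j=f\atom b^0_j+e\otimes\atom b^1_{j-1},\qquad
\atom{e\otimes b}^1_j=g\atom b^1_j+e\otimes\atom b^0_{j-1},
\end{equation}
since these formulas define a cell whose lower entries have disjoint supports.

The category $\cT$ is also stable under tensor products. The elements $a\otimes b$ are ordered lexicographically, the order of the second factor being reversed when $|a|$ is odd (cf.~\cite[Example~3.10]{Steiner}). Let $I$ be the complex with basis $0,1,e$ and $de=1-0$. Then $I\otimes V=\Cyl(V=V=V)$. By~\eqref{eq:cylatoms}, the morphism $I\otimes V\to\Cyl\tau$ defines a gluing square over $V\oplus V\to U\oplus U'$. For $Y$ in $\Lin R$ we thus have
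\begin{equation}\label{eq:cylpoints}
Y(\Cyl\tau)=Y(U)\times_{Y(V)}Y(I\otimes V)\times_{Y(V)}Y(U').
\end{equation}
\end{paragr}

\begin{paragr}
By~\eqref{eq:cylatoms} again, $I\otimes-$ preserves gluing squares. Proposition~\ref{prop:recognition} therefore provides, for each $Y$ in $\Lin R$, an object $Y^I$ such that $Y^I(T)=Y(I\otimes T)$. We call an element of $Y(I\otimes T)$ a \emph{path}, from its restriction to $0\otimes T$ to its restriction to $1\otimes T$.

Let $\sigma=(K\xleftarrow{f}L\xrightarrow{g}K')$ be a span in $\Lin R$. A \emph{lax cocone} on $\sigma$ with vertex $Y$ consists of morphisms $u\colon K\to Y$ and $u'\colon K'\to Y$, and a morphism $\alpha\colon L\to Y^I$ with ends $uf$ and $u'g$. A universal lax cocone is a \emph{lax pushout}.

For a span $\tau=(U\leftarrow V\to U')$ in $\cT$, we put
\[
\sigma(\tau)=K(U)\times_{K(V)}L(V)\times_{K'(V)}K'(U').
\]
This is the semimodule of morphisms of spans $\nu\tau\to\sigma$.
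\end{paragr}

\begin{paragr}\label{par:Phi}
The functor $\Cyl$ has a left adjoint $\Phi T=(T^-\hookleftarrow T^\circ\hookrightarrow T^+)$, found by writing a morphism $T\to\Cyl\tau$ as $t\mapsto at+e\otimes mt+a't$. For $T$ in $\cT$, the complex $T^\circ$ has a basis element $mb$ of degree $|b|-1$ for each basis element $b$ of positive degree, and we let $m$ vanish in degree $0$. We have $T^-=aT\oplus T^\circ$ and $T^+=T^\circ\oplus a'T$, where $aT$ and $a'T$ are copies of the graded group $T$, and
\[
d(mt)=-m(dt),\qquad d(at)=a(dt)+mt,\qquad d(a't)=a'(dt)-mt .
\]
These three complexes are in $\cT$: order the $mb$ in the reverse order of the $b$, after all the $ab$ and before all the $a'b$. Their atoms are
\begin{gather*}
\atom{mb}^\eps_j=m\atom b^{1-\eps}_{j+1},\\
\atom{ab}^0_j=a\atom b^0_j,\qquad \atom{ab}^1_j=a\atom b^1_j+m\atom b^0_{j+1},\\
\atom{a'b}^0_j=a'\atom b^0_j+m\atom b^1_{j+1},\qquad \atom{a'b}^1_j=a'\atom b^1_j,
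\end{gather*}
for the same reason as in~\eqref{eq:cylatoms}. Consequently the functors $T\mapsto T^\circ,T^-,T^+$ preserve gluing squares. By Proposition~\ref{prop:recognition}, every span $\sigma$ in $\Lin R$ determines an object $\Cyl\sigma$ of $\Lin R$ such that
\[
(\Cyl\sigma)(T)=\sigma(\Phi T).
\]
For a span $\sigma$ of directed $R$-complexes, the adjunction gives $\Cyl\nu\sigma=\nu\Cyl\sigma$.
\end{paragr}

\begin{prop}\label{prop:lax}
For every span $\sigma=(K\leftarrow L\to K')$ in $\Lin R$, the object $\Cyl\sigma$ is a lax pushout of $\sigma$. The structure morphism $K\oplus K'\to\Cyl\sigma$ identifies $(K\oplus K')(T)$ with the set of elements of $\sigma(\Phi T)$ whose component in $L(T^\circ)$ is zero.
\end{prop}

\begin{proof}
A morphism $\Cyl\sigma\to Y$ is a linear map $\sigma(\Phi T)\to Y(T)$ natural in $T$. Since $\Phi\dashv\Cyl$ restricts to an adjunction between $\cT$ and spans in $\cT$, this amounts to a linear map $\sigma(\tau)\to Y(\Cyl\tau)$ natural in $\tau$.

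By~\eqref{eq:cylpoints}, a lax cocone $(u,\alpha,u')$ gives such a map, namely $(k,l,k')\mapsto(uk,\alpha l,u'k')$. Conversely, evaluating such a map on the spans
\[
(T\leftarrow0\to0),\qquad(T=T=T),\qquad(0\leftarrow0\to T)
\]
gives morphisms $u$, $\alpha$ and $u'$. They form a lax cocone, by naturality with respect to the inclusions of the outer spans in the middle one. These constructions are mutually inverse, by~\eqref{eq:cylpoints} and naturality with respect to the morphisms to $\tau$ from $(U\leftarrow0\to0)$, $(V=V=V)$ and $(0\leftarrow0\to U')$.

Under this correspondence, the structure morphism is precomposition with the quotient map $\Phi T\to(T\leftarrow0\to T)$ which kills $T^\circ$. The last assertion follows, as the quotients $T^\pm/T^\circ=T$ define gluing squares.
\end{proof}

\section{Linear \texorpdfstring{$\infty$}{infinity}-categories and directed complexes model simplicial semimodules}

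\begin{paragr}\label{par:nerve}
For a finite complex $P$, let $\ch P$ be its normalised chain complex, with the non-degenerate simplices as a basis, and let $\epsilon\colon\ch P\to\Z=\ch\Delta_0$ be the augmentation. We have
\begin{equation}\label{eq:cone}
\ch(P^\triangleleft)=\Cyl(\Z\xleftarrow{\epsilon}\ch P=\ch P).
\end{equation}
By induction $\ch\Delta_p$ is loop-free, and hence so is $\ch P$. We define
\[
N\colon\Lin R\to\sMod,\qquad(NK)_p=K(\ch\Delta_p).
\]
The $p$-th oriental is the sub-$\infty$-category of $\nu\ch\Delta_p$ formed by the cells $x$ with $\epsilon x^0_0=1$, and it is freely generated as an $\infty$-category by the atoms~\cite[Example~3.8 and Theorem~6.1]{Steiner}. Comparing with Theorem~\ref{thm:free}, we see that $NK$ is the Street nerve of the $\infty$-category underlying $K$.

For a finite complex $P$ we have $\Hom(P,NK)=K(\ch P)$, as both sides take unions to fibre products. Each $K(T)$ is an iterated finite limit of semimodules of cells, so that $N$ preserves limits and filtered colimits. When $R$ is cancellative, the same is true of
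\[
N\nu\colon\Cd R\to\sMod,\qquad(N\nu K)_p=\Hom(\ch\Delta_p,K).
\]
Both functors thus fit in the setting of paragraph~\ref{par:setting}.
\end{paragr}

\begin{thm}\label{thm:main}
For every semiring $R$, the category $\Lin R$ has a proper combinatorial model structure whose weak equivalences are detected by $N$ and whose fibrations are detected by $\ex N$. The functor $\ex N\colon\Lin R\to\sMod$ is a right Quillen equivalence. In particular, the Street nerve induces an equivalence between the homotopy categories of $R$-linear $\infty$-categories and of simplicial $R$-semimodules.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:abstract}, we have to check the cone condition. We shall use the following result, proved in the next section (Theorem~\ref{thm:bar}): for every span $\sigma=(K\leftarrow L\to K')$ there is a natural weak equivalence
\[
\beta\colon\B(NK,NL,NK')\to N\Cyl\sigma
\]
under $NK\oplus NK'$.

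The object $F\Delta_0$ is the discrete $\infty$-category on $R$, and its nerve is the constant simplicial semimodule; we denote both by $R$. Let $P$ be a finite complex and put $L=FP$. By~\eqref{eq:cone} and~\eqref{eq:cylpoints}, a morphism $F(P^\triangleleft)\to Y$ is the same as a lax cocone on $(R\leftarrow L=L)$. By Proposition~\ref{prop:lax}, for every morphism $L\to K$ we get
\begin{equation}\label{eq:attach}
F(P^\triangleleft)=\Cyl(R\leftarrow L=L),\qquad K\amalg_LF(P^\triangleleft)=\Cyl(R\leftarrow L\to K).
\end{equation}
So $\beta$ gives a weak equivalence from the square
\[
\begin{tikzcd}
NL\ar[r]\ar[d] & NK\ar[d]\\
\B(R,NL,NL)\ar[r] & \B(R,NL,NK)
\end{tikzcd}
\]
to the nerve of the pushout square. The displayed square is a pushout along a degreewise inclusion of a direct summand, and (C2) follows from Lemma~\ref{lemma:split}.

The same lemma shows that $\B(R,NL,NL)\to R$ is a weak equivalence, and hence so is its section. Thus the vertex of the cone induces a weak equivalence $R\to NF(P^\triangleleft)$. It also induces a weak equivalence $R\to R[P^\triangleleft]$, since $\Delta_0\to P^\triangleleft$ is a trivial cofibration. This proves (C1).
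\end{proof}

\begin{thm}\label{thm:complexes}
For every cancellative semiring $R$, the category $\Cd R$ has a proper combinatorial model structure whose weak equivalences are detected by $N\nu$, and for which $\ex N\nu\colon\Cd R\to\sMod$ is a right Quillen equivalence. In particular, directed complexes model simplicial commutative monoids.
\end{thm}

\begin{proof}
Here $FP$ is the complex $R^\gp\otimes\ch P$, whose positive chains are those with coefficients in $R$. The identities~\eqref{eq:attach} hold in $\Cd R$ by the definition of the cylinder, and $\nu F\Delta_0$ is the discrete $\infty$-category on $R$. Since $\nu$ commutes with $\Cyl$, the preceding proof applies without change.
\end{proof}

\begin{remark}
When $R$ is a ring, $\Lin R$ is the category of chain complexes and $N$ is the Dold--Kan functor. In general, one may replace $\ex$ by $\Ex$ in both theorems. It suffices to transport the model structures along the involution which reverses the cells, or changes the sign of the differentials, of odd degree; it takes nerves to their opposites.
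\end{remark}

\begin{coro}\label{coro:sym}
Let $P$ be a finite complex and $k\ge0$. Let $N^{(k)}P$ be the simplicial set whose $p$-simplices are the morphisms of directed complexes $\ch\Delta_p\to\ch P$ which multiply the augmentation by $k$. Then the sum of simplices defines a weak equivalence $P^k/\mathfrak S_k\to N^{(k)}P$.
\end{coro}

\begin{proof}
The disjoint union of these maps is the unit $\N[P]\to N\nu\ch P$, which is a weak equivalence by Lemma~\ref{lemma:attach}(a).
\end{proof}

For $k=1$ and $P$ the nerve of a poset, this is the theorem of Ara and Maltsiniotis~\cite{e}, of which Gagna gave a second proof~\cite[Theorem~6.9]{Gagna}. We end the section by showing that cells of all dimensions are needed in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:finite}
Let $n$ be finite and let $K$ be an $R$-linear $n$-category. Then $\pi_m((NK)^\gp)=0$ for $m>n$. Consequently, if $R^\gp\ne0$, the Street nerve of $R$-linear $n$-categories is not essentially surjective on homotopy categories.
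\end{thm}

\begin{proof}
Let $m>n$. An $m$-simplex of $NK$ is determined by its faces, because the image of the top atom is equal to its own $(m-1)$-source. Let $x$ and $y$ be $m$-simplices such that all the faces of $x-y$ vanish in $(NK)^\gp$. For each $i$ there is then some $w_i$ with $d_ix+w_i=d_iy+w_i$. Choose degenerate simplices $z_i$ with $d_iz_i=w_i$ and let $z=\sum z_i$. The simplices $x+z$ and $y+z$ have the same faces, so they are equal, and $x-y=0$. This proves the first assertion.

For a commutative monoid $A$, the map of classifying spaces induced by $A\to A^\gp$ is a weak equivalence by Quillen's Theorem~A~\cite{QuillenK}, the relevant comma category being filtered. For a simplicial commutative monoid $M$, the diagonal lemma thus gives $\pi_m(M^\gp)=\pi_{m+1}\B(0,M,0)$, which is invariant under weak equivalences. Hence the Eilenberg--Mac Lane module $K(R^\gp,n+1)$ is not weakly equivalent to the nerve of an $R$-linear $n$-category.
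\end{proof}

\section{The nerve of a lax pushout}

\begin{paragr}
It remains to compare the nerve of a lax pushout with the bar construction. We shall map both of them to the diagonal of one bisimplicial semimodule. This plan, and the contractions of a simplex onto a vertex and onto its spine on which it relies, are adapted from~\cite[Section~3 and Appendix]{nerves}.
\end{paragr}

\emph{In this section we fix a span $\sigma=(K\xleftarrow{f}L\xrightarrow{g}K')$ in $\Lin R$.}

\begin{paragr}\label{par:homotopy}
Any presheaf of sets $G$ on $\cT$ has a nerve $NG=G(\ch\Delta_\bullet)$. A \emph{homotopy} between two morphisms $\phi_0,\phi_1\colon G\to G'$ is a natural map $h\colon G(T)\to G'(I\otimes T)$ whose restrictions to $0\otimes T$ and $1\otimes T$ are $\phi_0$ and $\phi_1$.

The Alexander--Whitney diagonal
\[
\nabla\colon\ch\Delta_p\to\ch\Delta_p\otimes\ch\Delta_p,\qquad
\nabla(i_0,\dots,i_n)=\sum_k(i_0,\dots,i_k)\otimes(i_k,\dots,i_n),
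\]
preserves positive chains, is natural in $\Delta_p$ and has counit $\epsilon$. Identifying $I$ with $\ch\Delta_1$, a homotopy $h$ therefore induces a simplicial homotopy from $N\phi_0$ to $N\phi_1$, given for $\theta\colon\Delta_p\to\Delta_1$ and $x\in(NG)_p$ by
\[
(\theta,x)\longmapsto\bigl((\ch\theta\otimes1)\nabla\bigr)^*h(x).
\]
\end{paragr}

\begin{paragr}
We shall write chain homotopies by concatenating simplices, as in~\cite[\S6]{Gagna}. If the last entry of an increasing tuple $u$ is at most the first entry of $v$, let $u\cdot v$ be their concatenation, taken to be zero if an entry is repeated, and extend bilinearly. Let $\partial$ be the differential, modified so that it sends each vertex to the empty tuple, which is a unit for concatenation. Then
\begin{equation}\label{eq:leibniz}
\partial(u\cdot v)=\partial u\cdot v+(-1)^{|u|+1}u\cdot\partial v .
\end{equation}
\end{paragr}

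\begin{paragr}
For $p\ge0$, let $H_p(T)$ be the set of elements of $(\Cyl\sigma)(\ch\Delta_p\otimes T)$ whose restriction to $(i)\otimes T$ lies in $(K\oplus K')(T)$ for every vertex $i$ of $\Delta_p$. We obtain a bisimplicial semimodule
\[
X_{p,q}=H_p(\ch\Delta_q).
\]
Since $\Z^\circ=0$, the condition is vacuous for $q=0$, so that $X_{\bullet,0}=N\Cyl\sigma$.
\end{paragr}

\begin{lemma}\label{lemma:rows}
The morphism $\nabla^*\colon\operatorname{diag}X\to N\Cyl\sigma$ is a weak equivalence.
\end{lemma}

\begin{proof}
By~\eqref{eq:leibniz}, the formulas
\[
\kappa(0\otimes x)=\epsilon(x)\,(0),\qquad\kappa(1\otimes x)=x,\qquad\kappa(e\otimes x)=(0)\cdot x
\]
define a morphism $\kappa\colon I\otimes\ch\Delta_q\to\ch\Delta_q$. For $\theta\colon\Delta_p\to\Delta_1$, consider the composite
\[
\ch\Delta_p\otimes\ch\Delta_q\xrightarrow{((1\otimes\ch\theta)\nabla)\otimes1}\ch\Delta_p\otimes I\otimes\ch\Delta_q\xrightarrow{1\otimes\kappa}\ch\Delta_p\otimes\ch\Delta_q .
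\]
It maps each $(i)\otimes\ch\Delta_q$ to itself, so it acts on $X_{p,q}$. We get a simplicial homotopy on $X_{\bullet,q}$, from the composite $X_{\bullet,q}\to X_{\bullet,0}\to X_{\bullet,q}$ induced by the vertex $0$ to the identity. Thus the degeneracy $X_{\bullet,0}\to X_{\bullet,q}$ is a homotopy equivalence for every $q$. By the diagonal lemma $N\Cyl\sigma\to\operatorname{diag}X$ is a weak equivalence, and $\nabla^*$ is a retraction of it.
\end{proof}

\begin{paragr}
Let $I_p\subset\ch\Delta_p$ be the based subcomplex spanned by the vertices and the edges $(j-1,j)$. We define $H'_p(T)\subset(\Cyl\sigma)(I_p\otimes T)$ by the same condition on vertices as for $H_p(T)$.
\end{paragr}

\begin{lemma}\label{lemma:spine}
The restriction $H_p\to H'_p$ induces a weak equivalence of nerves.
\end{lemma}

\begin{proof}
Put $\gamma(i,j)=\sum_{i\le k<j}(k,k+1)$. Let $r\colon\ch\Delta_p\to I_p$ be the retraction which fixes the vertices, sends $(i,j)$ to $\gamma(i,j)$, and vanishes in higher degrees. Define $s$ to be zero on vertices, and
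\[
s(i_0,\dots,i_n)=(i_0,\dots,i_{n-1})\cdot\gamma(i_{n-1},i_n)\qquad(n\ge1).
\]
We claim that $dsx=sdx+(-1)^n(x-rx)$ for every basis element $x$ of degree $n$. This is trivial for $n=0$. For $n=1$, formula~\eqref{eq:leibniz} gives $ds(i,j)=\gamma(i,j)-(i,j)$. For $n\ge2$, write $x=y\cdot(i,j)$, and let $l$ be the last entry of $y$. Since $\gamma(l,j)-\gamma(l,i)=\gamma(i,j)$, we have
\begin{align*}
sdx&=s\bigl(\partial y\cdot(i,j)+(-1)^{n-1}y\cdot((j)-(i))\bigr)\\
&=\partial y\cdot(i)\cdot\gamma(i,j)+(-1)^{n-1}y\cdot\gamma(i,j)\\
&=\partial(y\cdot(i))\cdot\gamma(i,j),
\end{align*}
and therefore
\[
dsx=\partial(y\cdot(i))\cdot\gamma(i,j)+(-1)^ny\cdot(i)\cdot((j)-(i))=sdx+(-1)^nx .
\]

The claim says that
\[
h(x\otimes0)=rx,\qquad h(x\otimes1)=x,\qquad h(x\otimes e)=sx
\]
defines a morphism of directed complexes $h\colon\ch\Delta_p\otimes I\to\ch\Delta_p$. It maps $(i)\otimes I$ to the vertex $(i)$. Hence precomposition with $h\otimes1$ gives a homotopy $H_p(T)\to H_p(I\otimes T)$, which shows that the section $(r\otimes1)^*$ of the restriction is a homotopy inverse. We conclude by paragraph~\ref{par:homotopy}.
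\end{proof}

\begin{paragr}\label{par:paths}
Let us describe $H'_p(T)$, starting with $p=1$. By Proposition~\ref{prop:lax}, $H'_1(T)$ is the value of $\sigma$ on the span obtained from $\Phi(I\otimes T)$ by killing, in each of its three terms, the based subcomplex formed by the chains $m(0\otimes t)$ and $m(1\otimes t)$. In this quotient, $t\mapsto m(e\otimes t)$ identifies $T$ with the middle term, and
\begin{align*}
d\,a(e\otimes t)&=\bigl(a(1\otimes t)+m(e\otimes t)\bigr)-a(0\otimes t)-a(e\otimes dt),\\
d\,a'(e\otimes t)&=a'(1\otimes t)-\bigl(a'(0\otimes t)+m(e\otimes t)\bigr)-a'(e\otimes dt).
\end{align*}
The outer terms are thus $\Cyl(T=T\to T\oplus T)$ and $\Cyl(T\oplus T\leftarrow T=T)$, formed with the diagonal of $T$. The diagonal induces the addition on $K(T)$ and $K'(T)$, and formula~\eqref{eq:cylpoints} describes the values of $K$ and $K'$ on these cylinders.

In general, $I_p\otimes T$ is a union of $p$ based subcomplexes isomorphic to $I\otimes T$. We conclude that an element of $H'_p(T)$ consists of
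\begin{itemize}
\item elements $k_i\in K(T)$ and $k'_i\in K'(T)$, for $0\le i\le p$;
\item elements $l_j\in L(T)$, for $1\le j\le p$;
\item paths $u_j\in K(I\otimes T)$ from $k_{j-1}$ to $k_j+fl_j$, for $1\le j\le p$;
\item paths $u'_j\in K'(I\otimes T)$ from $k'_{j-1}+gl_j$ to $k'_j$, for $1\le j\le p$.
\end{itemize}
Write $\B_p(T)=\B_p(K(T),L(T),K'(T))$, and let $\rho\colon H'_p\to\B_p$ send such a family to $(k_p,l_1,\dots,l_p,k'_0)$.
\end{paragr}

\begin{lemma}\label{lemma:paths}
The morphism $\rho$ induces a weak equivalence of nerves.
\end{lemma}

\begin{proof}
Starting from $(k_p,l_1,\dots,l_p,k'_0)$, an element of $H'_p(T)$ is obtained by choosing successively $u_p,\dots,u_1$, each with a prescribed end, and then $u'_1,\dots,u'_p$, each with a prescribed origin. So $\rho$ is a composite of $2p$ projections. Those of the first kind have the form $G'\to G$, where
\[
G'(T)=\{(x,u)\in G(T)\times K(I\otimes T):u|_{1\otimes T}=\phi(x)\}
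\]
for some morphism $\phi\colon G\to K(-)$. Constant paths give a section.

Let $\mu\colon I\otimes I\to I$ send $i\otimes j$ to $\max(i,j)$ for $i,j\in\{0,1\}$, send $e\otimes0$ and $0\otimes e$ to $e$, and kill the other basis elements. It is a morphism of directed complexes, and
\[
(x,u)\longmapsto\bigl((\epsilon\otimes1)^*x,(\mu\otimes1)^*u\bigr)
\]
is a homotopy from the identity of $G'$ to the composite of the projection and the section. The projections of the second kind are treated in the same way, with $\min$ in place of $\max$ and the roles of $0$ and $1$ exchanged.
\end{proof}

\begin{paragr}\label{par:iota}
We now define a morphism $\iota\colon\B_p\to H_p$. Suppose first that $\sigma$ comes from a span of directed complexes. Given morphisms $k,l_1,\dots,l_p,k'$ with source $T$, let $\iota(k,l_1,\dots,l_p,k')\colon\ch\Delta_p\otimes T\to\Cyl\sigma$ be given by
\begin{align*}
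(i)\otimes t&\longmapsto\Bigl(kt+\sum_{j>i}fl_jt\Bigr)+\Bigl(k't+\sum_{j\le i}gl_jt\Bigr),\\
(i,i')\otimes t&\longmapsto e\otimes\sum_{i<j\le i'}l_jt,
\end{align*}
and by zero on $x\otimes t$ for $|x|\ge2$. This is a morphism of directed complexes, by the definition of the differential of the cylinder. The following properties are read off the formulas:
\begin{enumerate}
\item $\iota$ takes its values in $H_p(T)$, is natural in $T$, and commutes with the simplicial operators in $p$;
\item the composite of $\iota$ with $H_p\to H'_p\xrightarrow{\rho}\B_p$ is the identity;
\item $\iota(k,0,\dots,0,k')=(\epsilon\otimes1)^*(k,k')$.
\end{enumerate}

For an arbitrary $\sigma$ we have $\B_p(T)=\sigma(\tau)$, where $\tau$ is the span in $\cT$ given by
\[
\tau=(T\leftarrow0\to0)\oplus(T=T=T)^{\oplus p}\oplus(0\leftarrow0\to T).
\]
By the Yoneda lemma, the map just constructed for directed complexes is precomposition with a unique morphism of spans $\Phi(\ch\Delta_p\otimes T)\to\tau$. We define $\iota$ in general by precomposition with this morphism; it is $R$-linear. All the maps involved in (1)--(3), including the projection onto the component in $L$ at a vertex, are induced by morphisms of spans in $\cT$. By the Yoneda lemma again, these three properties are equalities between such morphisms. They therefore hold for every $\sigma$.
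\end{paragr}

\begin{thm}\label{thm:bar}
For every span $\sigma=(K\leftarrow L\to K')$ of $R$-linear $\infty$-categories, there is a weak equivalence of simplicial semimodules
\[
\beta\colon\B(NK,NL,NK')\longrightarrow N\Cyl\sigma,
\]
natural in $\sigma$, which extends the canonical morphism $NK\oplus NK'\to N\Cyl\sigma$.
\end{thm}

\begin{proof}
By property (1) of paragraph~\ref{par:iota}, the maps $\iota\colon\B_p(\ch\Delta_q)\to X_{p,q}$ form a morphism of bisimplicial semimodules. For fixed $p$ it is a weak equivalence, by property (2) and Lemmas~\ref{lemma:spine} and~\ref{lemma:paths}. By the diagonal lemma and Lemma~\ref{lemma:rows}, the composite
\[
\beta\colon\B(NK,NL,NK')\xrightarrow{\operatorname{diag}\iota}\operatorname{diag}X\xrightarrow{\nabla^*}N\Cyl\sigma
\]
is a weak equivalence. It is natural in $\sigma$ by construction, and it has the stated restriction by property (3) and the identity $(\epsilon\otimes1)\nabla=1$.
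\end{proof}

\end{document}
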